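\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Effective-field-theory calculation of the order-$\bm{v}^2$ correction\\
to the generalized Gremm-Kapustin relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the leading correction to the generalized Gremm-Kapustin relation, which fixes the dimensionally regulated color-singlet NRQCD matrix elements $\langle\bm q^{2n}\rangle$ of an $S$-wave quarkonium in terms of its binding energy. For $n\ge2$, that relation has been known only up to an undetermined term of relative order $v^2$. Using potential NRQCD, and no model for the potential, we obtain this term for every $n$. It is the integral of one state-independent function, the spectral density of the chromoelectric correlator, against a kernel that we compute to all orders in Coulomb exchange. The corrections for all $n$ can be resummed in closed form. For $\langle\bm q^2\rangle$ we reach relative order $v^4$, where the chromomagnetic correlator also enters. When $\Lambda_{\rm QCD}$ is much larger than the binding energy, the relative correction grows with $n$ and eventually dominates. We give numerical expressions for the charmonium and bottomonium ground states, in which two gluonic integrals remain to be determined.
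\end{abstract}

\maketitle

\section{Introduction}

Relativistic corrections to the color-singlet production and decay of an $S$-wave quarkonium are expressed in nonrelativistic QCD (NRQCD) \cite{BBL} through ratios $\langle\bm q^{2n}\rangle$. Each is a matrix element with $2n$ covariant derivatives divided by the matrix element with none, and is of order $(mv)^{2n}$. Here $m$ is the heavy-quark pole mass and $v$ is the heavy-quark velocity.

Gremm and Kapustin \cite{GK} found that $\langle\bm q^2\rangle=m\epsilon_{\rm B}$ at leading order, where $\epsilon_{\rm B}=M-2m$ and $M$ is the quarkonium mass. Bodwin, Kang, and Lee \cite{BKL} showed that $\langle\bm q^{2n}\rangle=(m\epsilon_{\rm B})^n$ in a dimensionally regulated potential model. They used this generalized relation to resum a class of relativistic corrections, and they evaluated $\langle\bm q^2\rangle$ for the $J/\psi$. The evaluation was refined in Ref.~\cite{BCKLY}, and the relation remains in use \cite{Cui}. In both determinations, the largest uncertainty is an uncalculated term of relative order $v^2$.

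Later work has identified the origin of that term. The equations of motion relate it to matrix elements that contain chromoelectric and chromomagnetic fields \cite{BP,BCLSV}, which were left as unknown parameters. Chen and Ma \cite{CM} obtained
\begin{equation}
\langle\bm q^{2n}\rangle=k^{2n}\,[1+O(v^2)],\qquad k^2\equiv M^2/4-m^2,
\label{known}
\end{equation}
without a potential model, and they attributed the error to operators with explicit gauge fields. For $n=1$, the identities of Ref.~\cite{BCLSV} and the scaling rules of Ref.~\cite{BBL} imply that $k^2$ already contains the term of relative order $v^2$. Calculations in strongly coupled potential NRQCD (pNRQCD) reproduce the $n=1$ relation at leading order \cite{BCMV,Chung}. To our knowledge, the first nonzero correction to Eq.~(\ref{known}) has not been computed for any $n$.

In this paper, we compute it for all $n$. The main results are Eq.~(\ref{main}), which gives $\langle\bm q^{2n}\rangle$ through relative order $v^2$, its resummed form (\ref{resum}), and Eq.~(\ref{main1}), which gives $\langle\bm q^2\rangle$ through relative order $v^4$. The quarkonium enters these formulas only through its mass and spin. The remaining nonperturbative input consists of two vacuum correlators that are common to all states and flavors.

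Our method is to apply the scaleless-integral argument of Ref.~\cite{BKL} to the coupled singlet and octet equations of pNRQCD \cite{PS,BPSV}. The moments of these equations form a recursion that has one initial value, and that value is fixed by a short-distance Coulomb problem. Several ingredients are taken from earlier work. Second-order dipole transitions through an octet state were introduced by Voloshin and Leutwyler \cite{VL}. Octet Coulomb Green functions were used to compute color-octet matrix elements in Refs.~\cite{GS,Kivel}. The role of the momentum scale $\sqrt{m\Lambda_{\rm QCD}}$ was recognized in Ref.~\cite{semihard}, for energy levels and for the wave function at the origin.

The improvement that we obtain is in the order of the expansion, and our error estimates are those of effective-field-theory power counting. We do not determine the gluonic integrals numerically.

Sections~\ref{eft} and \ref{elements} describe the effective theory and the matrix elements. We find the octet part of the wave function in Sec.~\ref{octet}. Section~\ref{direct} contains the calculation for general $n$, and Sec.~\ref{first} carries the case $n=1$ one order further. In Sec.~\ref{decomposition}, we separate the correction into contributions from two momentum scales. Numerical results follow in Sec.~\ref{numerical} and a summary in Sec.~\ref{summary}. Appendix~\ref{tests} contains tests in solvable cases, and Appendix~\ref{integrals} contains the integrals.

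\section{Effective theory\label{eft}}

Let $\omega$ be the largest of $|\epsilon_{\rm B}|$, $m\alpha_s^2$, and $\Lambda\equiv\Lambda_{\rm QCD}$. We define the expansion parameter by $v^2=\omega/m$. Relative momenta and inverse separations count as $mv$. Ultrasoft fields count as $g\bm E\sim g\bm B\sim\omega^2$, and their derivatives count as $\omega$. We first take $\Lambda\lesssim|\epsilon_{\rm B}|$, which is the standard counting, and we treat larger $\Lambda$ in Sec.~\ref{decomposition}. In error estimates, $\alpha_s$ is the coupling at a scale well above $\omega$. We make no expansion in the coupling at the scale $\omega$. We work in $d$ spatial dimensions and neglect the annihilation width.

In the sector with one heavy quark ($j=1$) and one heavy antiquark ($j=2$), the NRQCD Hamiltonian is \cite{BBL}
\begin{equation}
\mathcal H=\mathcal H^{(0)}+\sum_{j=1}^2\left[\frac12T(\bm\Pi_j^2)-\frac{c_F}{2m}\bm\sigma_j\cdot g\bm B_j+\mathcal H_j^{\rm D}+\mathcal H_j^{\rm SO}\right]+\cdots,
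\label{ham}
\end{equation}
where
\begin{equation}
T(t)=2\sqrt{m^2+t}-2m=\frac tm-\frac{t^2}{4m^3}+\frac{t^3}{8m^5}-\cdots .
\end{equation}
Note that $T(k^2)=\epsilon_{\rm B}$. In Eq.~(\ref{ham}), $\mathcal H^{(0)}$ is the static Hamiltonian, $\bm\Pi_j$ is a covariant momentum, and $\bm B_j=\bm B^a(\bm x_j)T_j^a$, with $\bm E_j$ defined similarly. The Darwin and spin-orbit terms are
\begin{equation}
\mathcal H_j^{\rm D}\propto\frac{(\bm D\cdot g\bm E)_j}{m^2},\qquad
\mathcal H_j^{\rm SO}\propto\frac{\bm\sigma_j\cdot(g\bm E_j\times\bm\Pi_j-\bm\Pi_j\times g\bm E_j)}{m^2},
\end{equation}
with coefficients that do not depend on $j$. The ellipsis stands for four-fermion operators and for field-dependent terms of order $1/m^3$ or higher.

Integrating out gluons with momentum of order $mv$ gives pNRQCD \cite{PS,BPSV}. We use two of its properties.

The first concerns the terms that those gluons generate: the potentials, at any order in $\alpha_s$ and $1/m$, and the matching corrections to couplings and operators. In the threshold expansion \cite{BS}, the momentum transfer is the only scale in the matching integrals. Each such term $\widetilde V(\bm p,\bm p')$ is therefore a polynomial in the relative momenta times a power of $|\bm p-\bm p'|$. Contact interactions have the same form. A shift of $\bm p$ then shows that, for any polynomial $Q$,
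\begin{equation}
\int_p Q(\bm p)\,\widetilde V(\bm p,\bm p')=0,\qquad \int_p\equiv\int\frac{d^dp}{(2\pi)^d}.
\label{scaleless}
\end{equation}
This is the identity that was applied to the Cornell potential in Ref.~\cite{BKL}.

The second property is the multipole expansion. The leading coupling between a singlet pair and an octet pair with color index $a$ is $-\mathcal V^a$, where
\begin{equation}
\mathcal V^a=\sqrt{\frac{T_F}{N_c}}\left[\bm r\cdot g\bm E^a+\frac{c_F}{2m}(\bm\sigma_1-\bm\sigma_2)\cdot g\bm B^a\right],
\label{vertex}
\end{equation}
$\bm r=\bm x_1-\bm x_2$, and $T_F=1/2$. The two terms are of orders $\omega v$ and $\omega v^2$. The other singlet-octet multipoles begin at order $\omega v^3$, the octet-octet multipoles at order $\omega v$, and the singlet-singlet couplings at order $\omega v^4$. By dimensional analysis, a coupling with $a$ factors of $\bm r$, $b$ factors of $\bm p$, and an ultrasoft operator of dimension $D$ is of order $mv^{b-a+2D}$. Hence, a coupling is of odd order in $v$ exactly when it reverses the orbital parity of the pair. In an amplitude between $S$ waves, the multipole expansion thus proceeds in powers of $v^2$. We call this the parity rule.

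Let $|\lambda\rangle$ denote the eigenstates of the light fields in the presence of a static octet source, with energies $\Delta_\lambda$. We define spectral densities by
\begin{equation}
\frac{T_F}{N_c}\sum_\lambda\langle0|gE^i|\lambda\rangle\langle\lambda|gE^j|0\rangle\,\delta(\Delta-\Delta_\lambda)=\delta^{ij}\rho_E(\Delta),
\label{rho}
\end{equation}
and likewise for $\rho_B$. The color index of each field is contracted with that of the source. The mixed density vanishes by parity. At lowest order in perturbation theory, $\rho_E=\rho_B=2C_F\alpha_s\Delta^3/(3\pi)$. We assume that the quarkonium lies below the octet states, so that
\begin{equation}
\kappa^2\equiv m\Delta-k^2
\end{equation}
is positive, and at least of order $m\omega$, on the support of the densities.

\section{NRQCD matrix elements\label{elements}}

For a quarkonium $H$ at rest, the ratios of interest are
\begin{equation}
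\langle\bm q^{2n}\rangle=\frac{\langle0|\chi^\dagger\Gamma\,(-\tfrac i2\overleftrightarrow{\bm D})^{2n}\psi|H\rangle}{\langle0|\chi^\dagger\Gamma\psi|H\rangle},
\label{def}
\end{equation}
where $\psi$ and $\chi^\dagger$ annihilate the quark and the antiquark. For a ${}^1S_0$ state, $\Gamma=1$. For a ${}^3S_1$ state with polarization $\bm\epsilon$, $\Gamma=\bm\sigma\cdot\bm\epsilon^*$. We write $\langle o|=\langle0|\chi^\dagger\Gamma\psi/\sqrt{2N_c}$ and normalize the state so that $\langle o|H\rangle=1$.

With $\bm\pi=(\bm\Pi_1-\bm\Pi_2)/2$ and $\bm P=\bm\Pi_1+\bm\Pi_2$, we have $\langle\bm q^{2n}\rangle=\langle o|\bm\pi^{2n}|H\rangle$ and
\begin{equation}
\langle o|(T_1^a+T_2^a)=0,\qquad\langle o|\mathcal H^{(0)}=0,\qquad\langle o|\bm P=0.
\label{bra}
\end{equation}
The first two equations state that a pointlike singlet decouples from the light fields. The third holds at zero total momentum, because $\bm P$ acts on $\langle o|$ as a total derivative.

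The operator $e^{i\bm r\cdot\bm\pi}$ separates the pair along a straight Wilson line. Hence, $\Psi(\bm r)=\langle o|e^{i\bm r\cdot\bm\pi}|H\rangle$ is the gauge-invariant singlet wave function of pNRQCD, apart from matching corrections whose moments vanish by Eq.~(\ref{scaleless}). The moments of its Fourier transform $\widetilde\Psi$ are the matrix elements of symmetrized products of $\bm\pi$.

Any other ordering differs from the symmetrized one by commutators $[\pi^i,\pi^j]\propto\epsilon^{ijl}g(B_1+B_2)^l$, each of relative order $v^2$. In a term with one commutator, we move the field to the left until it annihilates $\langle o|$. What remains contains a derivative of $\bm B$, which costs a further factor of $v$. The part with a single derivative is a color octet. It requires a transition (\ref{vertex}), which costs one more factor of $v$. Therefore, for any ordering,
\begin{equation}
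\langle\bm q^{2n}\rangle=\int_p\bm p^{2n}\,\widetilde\Psi(\bm p)+(mv)^{2n}\,O(v^4).
\label{moments}
\end{equation}

\section{Octet component of the wave function\label{octet}}

Let $\Phi_\lambda(\bm r)$ be the amplitude to find an octet pair with the light fields in the state $|\lambda\rangle$. Projecting the eigenvalue equation onto the singlet and octet sectors, we obtain
\begin{subequations}
\begin{align}
[T(\bm p^2)+V_s-\epsilon_{\rm B}]\,\Psi&=\sum_\lambda\langle0|\mathcal V|\lambda\rangle\,\Phi_\lambda,\label{coupled-s}\\
(\bm p^2/m+V_o+\Delta_\lambda-\epsilon_{\rm B})\,\Phi_\lambda&=\langle\lambda|\mathcal V|0\rangle\,\Psi .\label{coupled-o}
\end{align}
\end{subequations}
Here $V_s$ is the complete singlet potential, including its spin-dependent and momentum-dependent parts. The right side of Eq.~(\ref{coupled-s}) is of order $\omega v^2$. By the parity rule, the couplings that we have omitted change it only at order $\omega v^4$.

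Consequently, we need $\Phi_\lambda$ only at leading order. In Eq.~(\ref{coupled-o}), we may set $m\epsilon_{\rm B}=k^2$ and compute $V_o$ and $\Psi$ from the Coulomb potentials
\begin{equation}
V_s\to-\frac{2\gamma}{mr},\qquad V_o\to\frac{2\gamma_o}{mr},\qquad
\gamma=\frac{mC_F\alpha_s}2,\qquad\gamma_o=\frac{m\alpha_s}{4N_c},
\end{equation}
or their $d$-dimensional forms. The relative error is $O(\alpha_s,v^2)$. The solution is
\begin{equation}
\Phi_\lambda=\sqrt{\frac{T_F}{N_c}}\left[\langle\lambda|g\bm E|0\rangle\cdot\bm\phi+\frac{c_F}{2m}(\bm\sigma_1-\bm\sigma_2)\cdot\langle\lambda|g\bm B|0\rangle\,\varphi\right],
\label{Phi}
\end{equation}
where $\bm\phi$ and $\varphi$ are the solutions, at $\Delta=\Delta_\lambda$, of
\begin{equation}
(\bm p^2+\kappa^2+mV_o)\,\bm\phi=m\,\bm r\Psi,\qquad
(\bm p^2+\kappa^2+mV_o)\,\varphi=m\Psi .
\label{phi}
\end{equation}
The magnetic term contributes to Eq.~(\ref{coupled-s}) only at order $\omega v^4$. Thus,
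\begin{equation}
[T(\bm p^2)+V_s-\epsilon_{\rm B}]\,\Psi=\int d\Delta\,\rho_E(\Delta)\,\bm r\cdot\bm\phi+\omega\,O(\alpha_sv^2,v^4).
\label{singlet}
\end{equation}

For each $\Delta$, we need only two numbers from Eq.~(\ref{phi}):
\begin{equation}
X(\Delta)=\bm\nabla\cdot\bm\phi(0),\qquad Y(\Delta)=\varphi(0).
\end{equation}
Both are finite at $d=3$. We show in Appendix~\ref{integrals} that
\begin{subequations}
\label{XY}
\begin{align}
X&=-\frac m2\int_\kappa^\infty dx\,(x^2-\kappa^2)\left(\frac{x-\kappa}{x+\kappa}\right)^{\gamma_o/\kappa}U'''(x),\\
Y&=-m\int_\kappa^\infty dx\left(\frac{x-\kappa}{x+\kappa}\right)^{\gamma_o/\kappa}U'(x),\\
U(x)&=\frac1{x^2+k^2}\exp\left(-\frac{2\gamma}k\arctan\frac kx\right).\label{U}
\end{align}
\end{subequations}
The function $U$ is real for either sign of $k^2$. The ratio $\gamma_o/\gamma$ is $1/(N_c^2-1)$, and at large $N_c$ the integrals are elementary:
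\begin{equation}
Y\to\frac1\Delta\exp\left(-\frac{2\gamma}k\arctan\frac k\kappa\right),\qquad
X\to\left[1+\frac{2\kappa(\kappa-\gamma)}{m\Delta}\right]Y.
\label{largeN}
\end{equation}

We now define two integrals of order $\omega^3$:
\begin{equation}
\mathcal I_E=\int d\Delta\,\rho_E\,X,\qquad\mathcal I_B=c_F^2\int d\Delta\,\rho_B\,Y .
\label{I}
\end{equation}
They determine the gluonic matrix elements that appear in Ref.~\cite{BCLSV}. Because $\bm\phi$ is a radial vector field, $\nabla^j\phi^i(0)=\delta^{ij}X/d$. Equations~(\ref{rho}) and (\ref{Phi}) then give
\begin{subequations}
\label{gluonic}
\begin{align}
\langle o|gE_1^i\,i\pi^j|H\rangle&=\frac{\delta^{ij}}d\,\mathcal I_E,\label{gluonicE}\\
\frac{c_F}{2m}\langle o|(\bm\sigma_1-\bm\sigma_2)\cdot g\bm B_1|H\rangle&=\frac{s_H}{m^2}\,\mathcal I_B,\label{gluonicB}
\end{align}
\end{subequations}
with relative errors $O(\alpha_s,v^2)$. Here $s_H=(\bm\sigma_1-\bm\sigma_2)^2/4$, which is $3$ for ${}^1S_0$ and $1$ for ${}^3S_1$. The fields that one heavy quark produces at the position of the other are nominally larger than the ultrasoft fields, but their contributions vanish by Eq.~(\ref{scaleless}).

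\section{Direct calculation of $\langle\bm q^{2n}\rangle$\label{direct}}

\subsection{Method}

For a polynomial $f(t)$, we define
\begin{equation}
L[f]=\int_pf(\bm p^2)\,\widetilde\Psi(\bm p),\qquad
F[f]=\int_pf(\bm p^2)\,i\bm p\cdot\widetilde{\bm\phi}(\bm p),
\end{equation}
so that $L[1]=1$ and $F[1]=X$. In momentum space, $\bm r=i\bm\nabla_p$. We multiply Eq.~(\ref{singlet}) by $f(\bm p^2)$, multiply the first of Eqs.~(\ref{phi}) by $i\bm p\,\bm p^{2j}$, and integrate over $\bm p$. All of the potentials drop out by Eq.~(\ref{scaleless}). Integrating the right sides by parts, we find
\begin{subequations}
\begin{align}
L[(T-\epsilon_{\rm B})f]&=-2\int d\Delta\,\rho_E\,F[f'],\label{rec-s}\\
F[t^{j+1}]+\kappa^2F[t^j]&=m\,(2j+d)\,L[t^j].\label{rec-o}
\end{align}
\end{subequations}

Given a polynomial $h(t)$, we choose
\begin{equation}
f(t)=\frac{h(t)-h(k^2)}{T(t)-T(k^2)}
=\frac{\sqrt{m^2+t}+\sqrt{m^2+k^2}}2\;\frac{h(t)-h(k^2)}{t-k^2},
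\end{equation}
which is a polynomial at each order in $1/m$. The left side of Eq.~(\ref{rec-s}) is then exactly $L[h]-h(k^2)$. The right side is already of relative order $v^2$, and so we may replace the first factor in $f$ with $m$ there. This yields
\begin{equation}
L[h]=h(k^2)-2m\int d\Delta\,\rho_E\,F[G],\qquad
G(t)=\frac d{dt}\,\frac{h(t)-h(k^2)}{t-k^2}.
\label{Lh}
\end{equation}
In particular, the relativistic corrections to the potential and to the kinetic energy are all contained in $k^2$.

It remains to solve Eq.~(\ref{rec-o}), in which we may set $L[t^j]=k^{2j}$. The solution with $F[1]=X$ is
\begin{equation}
F[t^j]=\left(X_0+\frac{2j}\Delta\right)k^{2j}+(X-X_0)(-\kappa^2)^j,\qquad
X_0=\frac d\Delta-\frac{2k^2}{m\Delta^2}.
\label{Fj}
\end{equation}
To verify this, note that the second term solves the homogeneous equation. Since $k^2+\kappa^2=m\Delta$, the first term contributes $k^{2j}[m\Delta X_0+2jm+2k^2/\Delta]=m(2j+d)k^{2j}$ to the left side of Eq.~(\ref{rec-o}), as required. By linearity,
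\begin{equation}
F[G]=X_0\,G(k^2)+\frac{2k^2}\Delta\,G'(k^2)+(X-X_0)\,G(-\kappa^2).
\label{FG}
\end{equation}
The Taylor expansion of $h$ about $k^2$ gives $G(k^2)=h''(k^2)/2$ and $G'(k^2)=h'''(k^2)/3$.

Taking $h=t^n$ and using Eq.~(\ref{moments}), we arrive at our first main result:
\begin{subequations}
\label{main}
\begin{equation}
\langle\bm q^{2n}\rangle=k^{2n}-2m\int d\Delta\,\rho_E(\Delta)\,K_n(\Delta)+(mv)^{2n}\,O(\alpha_sv^2,v^4),
\end{equation}
where $K_0=K_1=0$ and, for $n\ge2$,
\begin{equation}
K_n=n(n-1)\left[\frac{X_0}2+\frac{2(n-2)}{3\Delta}\right]k^{2n-4}
+(X-X_0)\sum_{j=0}^{n-2}(j+1)(-\kappa^2)^j\,k^{2(n-2-j)}.
\end{equation}
\end{subequations}
At $d=3$, the first kernels are
\begin{align}
K_2&=X,\qquad K_3=(k^2-2\kappa^2)X+6m,\nonumber\\
K_4&=(k^4-2k^2\kappa^2+3\kappa^4)X+m(21k^2-9\kappa^2).
\end{align}
For example,
\begin{equation}
\langle\bm q^4\rangle=k^4-2m\,\mathcal I_E .
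\label{q4}
\end{equation}
The correction in Eq.~(\ref{main}) is independent of spin.

\subsection{Resummation}

Let $h(\bm p^2)$ be the $S$-wave hard amplitude for a production or decay process, so that its Taylor coefficients are the short-distance coefficients of the operators in Eq.~(\ref{def}). Equations~(\ref{Lh}) and (\ref{FG}) apply to each term of the Taylor series. They give
\begin{align}
\sum_n\frac{h^{(n)}(0)}{n!}\langle\bm q^{2n}\rangle=h(k^2)-2m\int d\Delta\,\rho_E\bigg[&\frac{X_0}2\,h''(k^2)+\frac{2k^2}{3\Delta}\,h'''(k^2)\nonumber\\
&+(X-X_0)\,\frac{h(k^2)-h(-\kappa^2)-m\Delta\,h'(-\kappa^2)}{m^2\Delta^2}\bigg].
\label{resum}
\end{align}
This is an identity between series, in which $h$ is expanded before the regulated integral over $\Delta$ is taken. The first term is the resummation formula of Refs.~\cite{BKL,CM}. The second term supplies the correction of relative order $v^2$ to every term in that formula. As in those references, the sum covers only the operators (\ref{def}). A complete amplitude also contains operators such as those in Eq.~(\ref{gluonic}), with their own coefficients.

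\subsection{Renormalization\label{renormalization}}

So far, all quantities have been bare. Let $O_n$ be the operator in the numerator of Eq.~(\ref{def}), and let $\sum_jZ_jO_j$ be the $\overline{\rm MS}$ version of $O_0$, where the $Z_j-\delta_{j0}$ are pure poles. If we drop the multipole couplings, then Eq.~(\ref{Lh}) shows that the matrix element of $\sum_jZ_jO_{j+n}$ is exactly $k^{2n}$ times that of $\sum_jZ_jO_j$. It is therefore finite, and this operator is the $\overline{\rm MS}$ version of $O_n$. Hence, renormalization preserves the term $k^{2n}$. The poles that renormalize $O_0$ begin at orders $\alpha_s^2$ and $\alpha_sv^2$ \cite{Chung}, and so their effect on the correction term is beyond our accuracy.

The integrals over $\Delta$ have ultraviolet divergences of their own. We divide them at a scale $\mu\gg\omega$. Below $\mu$, we can set $d=3$ and use Eq.~(\ref{XY}). Above $\mu$, the densities are given by their short-distance expansions, and the kernels can be expanded in powers of $\Delta^{-1/2}$. The resulting integrals cancel the dependence on $\mu$. The terms that behave as $1/\Delta$ produce poles, which are subtracted. The finite constants that accompany these poles depend on the kernels at $d\ne3$. They are proportional to $\alpha_s(\mu)$ and belong to the $O(\alpha_sv^2)$ error in Eq.~(\ref{main}). We have not evaluated them.

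\section{Calculation of $\langle\bm q^2\rangle$ through relative order $v^4$\label{first}}

Since $K_1=0$, the first correction to $\langle\bm q^2\rangle=k^2$ is of relative order $v^4$. To find it, we start, as in Refs.~\cite{GK,BCLSV}, from the exact identity $\epsilon_{\rm B}=\langle o|\mathcal H|H\rangle$. We evaluate each term of Eq.~(\ref{ham}) through order $\omega v^4$.

The static term and the sum of the Darwin terms vanish by Eq.~(\ref{bra}). The heavy-quark contact terms vanish by Eq.~(\ref{scaleless}).

In the kinetic term, $\bm\Pi_1^2+\bm\Pi_2^2=2\bm\pi^2+\bm P^2/2$, and so the quadratic part is exactly $\langle\bm q^2\rangle/m$. For the quartic part, we use
\begin{equation}
\tfrac12(\bm\Pi_1^4+\bm\Pi_2^4)=(\bm\pi^2+\bm P^2/4)^2+\tfrac14(\bm P\cdot\bm\pi+\bm\pi\cdot\bm P)^2 .
\end{equation}
Every term other than $\bm\pi^4$ has at least two factors of $\bm P$. We move one of them to the left, where it annihilates $\langle o|$. Each commutator produces a chromomagnetic field. The largest terms that remain have the forms $gB\,P\,\pi$ and $(DgB)\,\pi$. They are of order $\omega^3mv$ and require one dipole transition, and so they are of order $(mv)^4v^4$. The quartic part is thus $-\langle\bm q^4\rangle/(4m^3)+O(\omega v^6)$. In the sextic part, the leading value $k^6/(8m^5)$ suffices.

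By Eqs.~(\ref{bra}) and (\ref{gluonicB}), the magnetic term is $-s_H\mathcal I_B/m^2$.

The largest part of the spin-orbit term is proportional to $(\bm\sigma_1+\bm\sigma_2)\cdot(g\bm E_1\times\bm\pi)/m^2$. By power counting, it could contribute at order $\omega v^4$. However, the tensor (\ref{gluonicE}) is symmetric, and so this contribution vanishes.

The rest of the spin-orbit term, the operators with light-quark currents, and the higher-order operators that are linear in a field strength are at most of order $\omega v^4$. Their light-field factors have no vacuum expectation value. Each therefore needs an additional multipole transition, and by the parity rule it contributes at order $\omega v^6$. Operators that are quadratic in the field strength begin at order $\omega^4/m^3=\omega v^6$.

Collecting these contributions, we have
\begin{equation}
\epsilon_{\rm B}=\frac{\langle\bm q^2\rangle}m-\frac{\langle\bm q^4\rangle}{4m^3}+\frac{k^6}{8m^5}-\frac{s_H\mathcal I_B}{m^2}+\omega\,O(\alpha_sv^4,v^6).
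\end{equation}
We subtract the expansion of $\epsilon_{\rm B}=T(k^2)$ and use Eq.~(\ref{q4}). This gives our second main result:
\begin{equation}
\langle\bm q^2\rangle=\frac{M^2}4-m^2-\frac{\mathcal I_E}{2m}+\frac{s_H\,\mathcal I_B}m+(mv)^2\,O(\alpha_sv^4,v^6).
\label{main1}
\end{equation}
The integrals are renormalized as in Sec.~\ref{renormalization}.

The masses of a vector state $V$ and its pseudoscalar partner $P$ differ by an amount of order $\omega v^2$. To our accuracy, the two states therefore have the same $\mathcal I_E$ and $\mathcal I_B$. Eliminating both integrals, we obtain a sum rule that holds through relative order $v^4$ and contains no gluonic input:
\begin{equation}
3\langle\bm q^2\rangle_V-\langle\bm q^2\rangle_P=3k_V^2-k_P^2+\frac{\langle\bm q^4\rangle_V-k_V^4}{2m^2}.
\label{sumrule}
\end{equation}

\section{Decomposition of the correction\label{decomposition}}

We now consider the case $\Lambda\gg|\epsilon_{\rm B}|$, in which the multipole expansion can fail over most of the volume of the state. As is usual in this regime \cite{semihard,BCMV}, we assume that every excitation of the light fields costs an energy of order $\Lambda$. In particular, we ignore soft pions. Then $\kappa\sim\sqrt{m\Lambda}\gg\Lambda$, and we can choose a radius $r_c$ such that $1/\kappa\ll r_c\ll1/\Lambda$.

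The equations of Sec.~\ref{octet} hold for $r<r_c$. The recursion of Sec.~\ref{direct} involves only local operators. Its initial value $X$ follows from the Wronskian identity (\ref{wronskian}), as does $Y$. If we end the integration in that identity at $r_c$, then the unknown boundary term is suppressed by $e^{-\kappa r_c}$. Equations~(\ref{main}) and (\ref{main1}) therefore continue to hold, with $v^2=\Lambda/m$ in the error terms.

The two parts of $K_n$ now describe different momentum scales. Let us assume also that $m\alpha_s^2\ll\Lambda$. Then $X_0\simeq3/\Delta$, and we find in Appendix~\ref{integrals} that
\begin{equation}
X-X_0\simeq-(2C_F+N_c)\,\alpha_s\sqrt{m/\Delta^3}.
\label{Xlarge}
\end{equation}
Keeping the leading term in each part of $K_n$, we obtain, for $n\ge2$,
\begin{align}
\langle\bm q^{2n}\rangle-k^{2n}\simeq{}&\frac{n(n-1)(4n+1)}3\,m\,w\,k^{2n-4}\nonumber\\
&+2(-1)^n(n-1)(2C_F+N_c)\,\alpha_s\,m^{n-1/2}\int d\Delta\,\rho_E\,\Delta^{n-7/2},
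\label{twoscale}
\end{align}
where $w=-\int d\Delta\,\rho_E/\Delta$.

The first term arises from the static limit $\bm\phi=\bm r\Psi/\Delta$. In that limit, the right side of Eq.~(\ref{singlet}) is equivalent to the known nonperturbative potential $wr^2$ \cite{BPSV}. The Fourier transform of this potential is a derivative of a delta function, and so Eq.~(\ref{scaleless}) does not apply to it. The Cornell potential has no such term, which is why no correction appears in Ref.~\cite{BKL}.

The second term arises from octet pairs with momentum $\sqrt{m\Lambda}$. It carries the color factor $2C_F+N_c$ that was found for this region in Ref.~\cite{semihard}. Its size relative to $k^{2n}$ is $\alpha_s\sqrt{\Lambda/m}\,(\Lambda/|\epsilon_{\rm B}|)^n$, which grows with $n$. Thus, for $\Lambda\gg|\epsilon_{\rm B}|$, the approximation $\langle\bm q^{2n}\rangle\approx\langle\bm q^2\rangle^n$ fails parametrically at large $n$, and the scale of the higher matrix elements is set by $m\Lambda$.

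\section{Numerical results and discussion\label{numerical}}

The pole mass has an ambiguity of order $\Lambda$. The resulting ambiguity in $\langle\bm q^2\rangle$ cancels against one in the short-distance coefficients \cite{BC}. A numerical value therefore requires a prescription. We use minimal renormalon subtraction \cite{MRS}, for which lattice QCD gives $m_c=1.392(11)$~GeV and $m_b=4.749(18)$~GeV \cite{masses}. Table~\ref{table} shows the resulting coefficients in Eqs.~(\ref{q4}) and (\ref{main1}).

\begin{table}[ht]
\caption{\label{table}Coefficients in $\langle\bm q^2\rangle=k^2+a_E\mathcal I_E+a_B\mathcal I_B$ and $\langle\bm q^4\rangle=k^4+b_E\mathcal I_E$. The quarkonium masses are from Ref.~\cite{PDG}. The uncertainties in $k^2$ arise from the quark masses.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$H$&$M$ (GeV)&$k^2$ (GeV$^2$)&$a_E$ (GeV$^{-1}$)&$a_B$ (GeV$^{-1}$)&$b_E$ (GeV)\\
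\hline
$J/\psi$&3.0969&$0.460(31)$&$-0.359$&0.718&$-2.78$\\
$\eta_c$&2.9841&$0.289(31)$&$-0.359$&2.155&$-2.78$\\
$\Upsilon$&9.4604&$-0.18(17)$&$-0.105$&0.211&$-9.50$\\
$\eta_b$&9.3987&$-0.47(17)$&$-0.105$&0.632&$-9.50$
\end{tabular}
\end{ruledtabular}
\end{table}

The quark mass cancels from the leading term in the hyperfine differences:
\begin{subequations}
\label{hyperfine}
\begin{align}
\langle\bm q^2\rangle_{J/\psi}-\langle\bm q^2\rangle_{\eta_c}&=0.171~{\rm GeV}^2-2\mathcal I_B/m_c,\\
\langle\bm q^2\rangle_{\Upsilon}-\langle\bm q^2\rangle_{\eta_b}&=0.291(9)~{\rm GeV}^2-2\mathcal I_B/m_b .
\end{align}
\end{subequations}
The uncertainty in the second line arises from the $\eta_b$ mass. The integrals differ between charmonium and bottomonium through their kernels. A spin-independent potential model does not resolve the differences (\ref{hyperfine}).

It is important to keep Coulomb exchange to all orders in the kernels. Consider $\Delta=1.25$~GeV, which is representative of the lowest state that contributes to $\rho_E$ in the pure gauge theory \cite{BaliPineda}. Equation~(\ref{largeN}) gives $X\approx1.2/\Delta$ for the $J/\psi$ with $\alpha_s=0.35$, and $X\approx1.0/\Delta$ for the $\Upsilon$ with $\alpha_s=0.30$. The static limit is $3/\Delta$.

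A lattice determination of $\mathcal I_E$ would not require a reconstruction of the spectral density. Writing the resolvent in Eq.~(\ref{phi}) as an integral over Euclidean time, we have
\begin{equation}
\mathcal I_E=\int_0^\infty d\tau\,\mathcal G_E(\tau)\;\bm\nabla\cdot\left[e^{-\tau(\bm p^2/m+V_o-\epsilon_{\rm B})}\,\bm r\Psi\right]_{\bm r=0},\qquad
\mathcal G_E(\tau)=\int d\Delta\,\rho_E\,e^{-\Delta\tau}.
\end{equation}
An analogous formula holds for $\mathcal I_B$. The function $\mathcal G_E$ is $T_F/(3N_c)$ times the correlator that has been computed in quenched lattice QCD in Ref.~\cite{lattice}. The moment that is reported there is a different one and is only logarithmically divergent. Our integrals require the subtraction of power divergences, after which their signs are not fixed.

As an illustration only, suppose that each integral is zero with an independent uncertainty of $0.1~{\rm GeV}^3\approx(0.46~{\rm GeV})^3$. Then
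\begin{equation}
\langle\bm q^2\rangle_{J/\psi}=0.46\pm0.03\pm0.08~{\rm GeV}^2,
\end{equation}
where the first uncertainty arises from $m_c$ and the second from this assumption. The Cornell-model values are $0.50\pm0.09\pm0.15$~GeV$^2$ \cite{BKL} and $0.44\pm0.14$~GeV$^2$ \cite{BCKLY}. Those calculations fix the pole-mass ambiguity in another way, by omitting a constant from the potential, and so the close agreement is not a test. Furthermore, $\Delta/m_c$ is not small, and higher orders could be comparable to the gluonic terms that we have kept.

The order-$v^4$ matrix element is much more sensitive to the correction. For the $J/\psi$, $k^4=0.21$~GeV$^4$, and the two terms in Eq.~(\ref{q4}) have the same magnitude already at $|\mathcal I_E|=0.076$~GeV$^3$. Hence, an uncertainty of $30\%$ in the relation $\langle\bm q^4\rangle=\langle\bm q^2\rangle^2$ could be an underestimate for charmonium.

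\section{Summary\label{summary}}

We have computed the term of relative order $v^2$ in the generalized Gremm-Kapustin relation for all $n$, as given in Eq.~(\ref{main}), and resummed it in Eq.~(\ref{resum}). Corrections to the potential and to the kinetic energy enter only through $M^2/4-m^2$. The remaining correction comes from chromoelectric dipole transitions and is determined by a single vacuum correlator.

For $\langle\bm q^2\rangle$, we have obtained the term of relative order $v^4$, which is given in Eq.~(\ref{main1}). The Darwin and spin-orbit interactions do not contribute to it. The sum rule (\ref{sumrule}) follows at the same accuracy and is free of gluonic parameters. We have also found that the uncorrected relation fails at large $n$ when $\Lambda_{\rm QCD}$ is much larger than the binding energy.

Turning these formulas into precise numbers requires a lattice evaluation of $\mathcal I_E$ and $\mathcal I_B$, together with the order-$\alpha_s$ conversion to the $\overline{\rm MS}$ scheme.

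\appendix

\section{Tests with Coulomb and oscillator wave functions\label{tests}}

We first consider a Coulomb ground state, $\Psi=e^{-\gamma r}$, with $\Lambda\ll|\epsilon_{\rm B}|$ and $N_c=3$. The nonperturbative parts of the densities then act as
\begin{equation}
\rho_E=-\rho_B=-\frac\pi{18}\langle\alpha_sG^2\rangle\,\delta(\Delta),
\end{equation}
where $\langle\alpha_sG^2\rangle$ is the gluon condensate. At $\Delta=0$, direct substitution into Eq.~(\ref{phi}) gives
\begin{equation}
\bm\phi=\bm r\,(a+br)\,e^{-\gamma r},\qquad
a=\frac m{(2\gamma+\gamma_o)(3\gamma+\gamma_o)},\qquad b=\frac m{2(3\gamma+\gamma_o)}.
\end{equation}
With $\gamma_o=\gamma/8$, this yields $X=3a=192m/(425\gamma^2)$. In Eq.~(\ref{XY}), we have $U=(x+\gamma)^{-2}$, and the integrals are beta functions. They give the same value of $X$, along with $Y=32m/(153\gamma^2)$.

The expectation values of $r^2$ and $r^3$ in this state are $3/\gamma^2$ and $15/(2\gamma^3)$. The energy shift that follows from Eq.~(\ref{singlet}) is therefore
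\begin{equation}
\frac\pi{18}\langle\alpha_sG^2\rangle\left(\frac{3a}{\gamma^2}+\frac{15b}{2\gamma^3}\right)=\frac{624}{425}\,\frac{\pi m\langle\alpha_sG^2\rangle}{(mC_F\alpha_s)^4}.
\end{equation}
This is the Voloshin-Leutwyler result \cite{VL}, and it checks the sign and the normalization of Eq.~(\ref{singlet}). The corresponding condensate contributions to the matrix elements are
\begin{equation}
\langle\bm q^4\rangle-k^4=\frac{64}{1275}\,\frac{\pi m^2\langle\alpha_sG^2\rangle}{\gamma^2},\qquad
\langle\bm q^2\rangle-k^2=\left(\frac{16}{1275}+\frac{16\,s_Hc_F^2}{1377}\right)\frac{\pi\langle\alpha_sG^2\rangle}{\gamma^2}.
\end{equation}

Next we check Eq.~(\ref{q4}) in coordinate space. Near the origin, the right side of Eq.~(\ref{singlet}) is $\mathcal I_Er^2/3$. Hence, $\Psi$ differs from the regular Coulomb solution of the same energy by $-m\mathcal I_Er^4/60+O(r^5)$. Since $\bm\nabla^4r^4=120$, the correction to $\langle\bm q^4\rangle$ is $-2m\mathcal I_E$. This agrees with Eq.~(\ref{q4}), and no regulator is needed for the derivatives.

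Finally, we consider the potential $wr^2$ with $w>0$ and no Coulomb term. The ground state has $\widetilde\Psi\propto e^{-\bm p^2/(2\beta)}$, with $\beta^2=mw$ and $k^2=3\beta$. Its moments converge and are
\begin{equation}
\langle\bm q^4\rangle=15\beta^2=k^4+6mw,\qquad\langle\bm q^6\rangle=105\beta^3=k^6+26\,mw\,k^2 .
\end{equation}
Both agree with the first term of Eq.~(\ref{twoscale}).

\section{Integrals\label{integrals}}

Here we set $d=3$. The function $u=r\Psi$ satisfies $ru''+k^2ru+2\gamma u=0$, with $u(0)=0$ and $u'(0)=1$. Its Laplace transform $U(x)=\int_0^\infty dr\,e^{-xr}u(r)$ exists for $x>|{\rm Im}\,k|$. It obeys
\begin{equation}
[(x^2+k^2)U]'=2\gamma U,\qquad\lim_{x\to\infty}x^2U=1 .
\label{Uode}
\end{equation}
The solution is Eq.~(\ref{U}). For $\Delta>0$, we have $\kappa>|{\rm Im}\,k|$, and so the integrals below converge even if $k^2$ is not a Coulomb eigenvalue.

We write $\varphi=f_0(r)/r$ and $\bm\phi=\hat{\bm r}f_1(r)/r$. Equation~(\ref{phi}) becomes
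\begin{equation}
\mathcal D_\ell f_\ell=m\,r^\ell u,\qquad
\mathcal D_\ell=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+\frac{2\gamma_o}r+\kappa^2 .
\end{equation}
As $r\to0$, $f_0\to Yr$ and $f_1\to Xr^2/3$. The decaying solution of $\mathcal D_\ell W_\ell=0$ that behaves as $r^{-\ell}$ at the origin is
\begin{equation}
W_\ell(r)=\frac{r^{\ell+1}}{(2\ell)!}\int_\kappa^\infty dx\,e^{-xr}\,\Omega_\ell(x),\qquad
\Omega_\ell=(x^2-\kappa^2)^\ell\left(\frac{x-\kappa}{x+\kappa}\right)^{\gamma_o/\kappa}.
\label{W}
\end{equation}
Indeed, one integration by parts in $x$ reduces $\mathcal D_\ell W_\ell=0$ to $(x^2-\kappa^2)\Omega_\ell'=2(\ell x+\gamma_o)\Omega_\ell$, which $\Omega_\ell$ satisfies. The Wronskian identity reads
\begin{equation}
m\int_0^\infty dr\,W_\ell\,r^\ell u=\Big[W_\ell'f_\ell-W_\ell f_\ell'\Big]_0^\infty=
\begin{cases}Y,&\ell=0,\\X,&\ell=1.\end{cases}
\label{wronskian}
\end{equation}
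Inserting Eq.~(\ref{W}) and integrating over $r$ first, we obtain Eq.~(\ref{XY}).

For $\gamma_o=0$, we have $W_0=e^{-\kappa r}$ and $W_1=(\kappa+1/r)e^{-\kappa r}$. Then $Y=mU(\kappa)$ and $X=m[U(\kappa)-\kappa U'(\kappa)]$. Together with Eq.~(\ref{Uode}), these give Eq.~(\ref{largeN}). If also $\gamma=0$, then $X=X_0$. Thus, the term $(-\kappa^2)^j$ in Eq.~(\ref{Fj}) is absent without Coulomb exchange, as it must be for a pair of definite momentum $k$.

To derive Eq.~(\ref{Xlarge}), we set $k=0$ and expand to first order in $\gamma$ and $\gamma_o$. Then $U=x^{-2}-2\gamma x^{-3}$. With $y=\kappa/x$, we find
\begin{align}
X&\simeq\frac{12m}{\kappa^2}\int_0^1dy\,y(1-y^2)\left[1-\frac{5\gamma}\kappa\,y-\frac{2\gamma_o}\kappa\,{\rm artanh}\,y\right]\nonumber\\
&=\frac{3m}{\kappa^2}-\frac{4m(2\gamma+\gamma_o)}{\kappa^3}.
\end{align}
Since $\kappa^2=m\Delta$ and $4(2\gamma+\gamma_o)=(2C_F+N_c)\,m\alpha_s$, this is Eq.~(\ref{Xlarge}).

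\end{document}
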